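# Sharp Wasserstein Propagation of Chaos for Transport Ensemble Filters on Finite and Infinite Horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jorgensen, Baptista, Hoffmann, and Marzouk proved that after $j$ steps a transport ensemble filter with $N\ge(\log k)^2$ particles is, with probability $1-1/k$, within Wasserstein distance $C(\log k)^{1+j/2}/\sqrt N$ of an i.i.d. mean-field ensemble. Their constant depends on the horizon and the dimensions. Under the same hypotheses, we determine the optimal bound over the whole range of $N$ and $k$, with constants that remain valid in Hilbert space. For $N\ge\log k$, it is the smaller of $(\log k)^{(j+1)/2}/\sqrt N$ and $\sqrt{\log k}$. For contractive filters with weak feedback, we then prove a bound whose constants do not depend on time. A scalar ensemble Kalman filter (EnKF) shows that this second bound is sharp jointly in time, ensemble size, confidence, and feedback strength, whatever coupling is used. In particular, the Monte Carlo rate extends to infinite horizons, but the price of confidence becomes a power of $k$.

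## 1. Introduction

### 1.1. Problem Statement

Consider a signal and its observations, taking values in separable Hilbert spaces:
$$X^j=\Psi(X^{j-1})+\xi^{j-1},\qquad Y^j=h(X^j)+\eta^j,\qquad j\ge1. \tag{1.1}$$
A *transport ensemble filter* [1] evolves $N$ particles by
$$x^{f,j}_\ell=\Psi(x^{a,j-1}_\ell)+\xi^{j-1}_\ell,\qquad y^{f,j}_\ell=h(x^{f,j}_\ell)+\eta^j_\ell,\qquad x^{a,j}_\ell=T^{\hat\pi^j}_{Y^j}(x^{f,j}_\ell,y^{f,j}_\ell,\omega^j_\ell). \tag{1.2}$$
Here $\hat\pi^j$ is the empirical measure of the pairs $(x^{f,j}_\ell,y^{f,j}_\ell)$, and the analysis map $T$ is jointly Borel. The variables $x_\ell^{a,0},\xi^j_\ell,\eta^j_\ell$ are copies of $X^0,\xi^j,\eta^j$, and the $\omega^j_\ell$ are copies of an auxiliary Hilbert-valued variable $\omega$. All these inputs are independent of one another and of (1.1). Examples include the EnKF and the ensemble stochastic map filter (EnSMF) [2].

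Let $\hat\mu^j_N$ be the empirical measure of the analysis particles $x_\ell^{a,j}$. For large $N$, it is close to the empirical measure $\tilde\mu^j_N$ of an i.i.d. sample from a mean-field law $\tilde\mu^j$. We address two questions.

1. How exactly does the distance between these measures depend on $N$ and on the confidence level?
2. What bound survives as $j\to\infty$?

### 1.2. Related Work

The closest result is Theorem 3.1 of Jorgensen, Baptista, Hoffmann, and Marzouk [1]. Write $u=\log k$. For Lipschitz models with sub-Gaussian noise and for $N\ge u^2$, they prove that with probability $1-e^{-u}$,
$$W_2(\hat\mu^j_N,\tilde\mu^j_N)\le C\,\frac{u^{1+j/2}}{\sqrt N},\qquad 1\le j\le J. \tag{1.3}$$
The constant depends on $J$ and on the dimensions, and smaller $N$ costs an additional power of $u/\sqrt N$. They name infinite horizons, stronger concentration, and Hilbert spaces as directions for further work [1, Remarks 3.2, 3.7, 3.20].

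Earlier finite-horizon mean-field limits for the EnKF appear in [3, 4, 5]. Dimension-free bounds for square-root and resampled variants in linear models appear in [6, 7].

Time-uniform results mostly concern linear-Gaussian models. Del Moral and Tugaut [8] treat continuous time. Del Moral and Horton [9] and Del Moral, Nasri, and Rémillard [10] treat discrete time; the latter bound the covariance error at rate $N^{-1/2}$ in every $L^q$. Cheng, Sanz-Alonso, and Waniorek [11] obtain time-uniform bounds with logarithmic dependence on the confidence for square-root filters with noiseless linear dynamics. We show that neither of these last two features extends to the Wasserstein error in nonlinear models.

The obstruction is the power tail of a random affine recursion, discovered by Kesten [12]; see also Goldie [13]. Hodgkinson and Mahoney [14] study the same mechanism in stochastic optimization. Heavy tails are also known for sample variances of linear ensemble Kalman–Bucy filters [15], with an index that grows with $N$. The threshold found here does not grow with $N$.

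### 1.3. Main Results

*Finite horizons.* Under the hypotheses of [1], Theorem 3.1 replaces the rate in (1.3) by
$$\Phi_j(u,N)=\sqrt u\,\min\Big\{1,\frac{u^{j/2}}{\sqrt N}\Big\}\Big(1+\frac uN\Big)^{(\beta^j-1)/2} \tag{1.4}$$
for all $N,u\ge1$. The exponent $\beta\ge1$ describes how the Lipschitz constant of $T$ grows with the ensemble spread. The last factor is bounded when $N\ge u$. Thus we gain a factor $\sqrt u$, relax $N\ge u^2$ to $N\ge u$, cap the error at order $\sqrt u$ in that range, and remove the explicit dependence on dimension.

*Infinite horizons.* Suppose that one filtering step contracts when the measure in $T$ is frozen, and that the strength $\rho$ of the feedback through this measure is small. Theorem 3.2 gives, with time-independent constants, the rate
$$G_j(u,N,\gamma)=\sqrt u\,\min\bigg\{1,\Big(\frac uN\sum_{i=0}^{j-1}\frac{(\gamma u)^i}{i!}\Big)^{1/2}\bigg\},\qquad \gamma=C\rho^2. \tag{1.5}$$
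The bound holds for times exponentially large in $N$, and for all times under a condition that prevents blow-up of the ensemble. The contraction hypothesis covers every filter of [1] when $\mathrm{Lip}(\Psi)$ is small. It also covers an inflated EnKF for expanding, partially observed dynamics.

*Optimality.* Theorem 3.3 gives matching lower bounds for (1.4) and (1.5). As $j\to\infty$, the sum in (1.5) tends to $k^\gamma$. Hence no bound of the form $C\,\mathrm{polylog}(k)/\sqrt N$ holds uniformly in time, even for the standard EnKF with a strongly contracting linear signal. Corollary 3.4 identifies $\rho^{-2}$ as the order of the largest $q$ for which the Monte Carlo rate can be guaranteed in $L^q$ uniformly in time.

### 1.4. Notation and Basic Definitions

We write $|\cdot|$ for Hilbert norms and $\|\cdot\|$ for operator norms. For a tuple $z=(z_\ell)_{\ell\le N}$ with mean $\bar z$, set
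$$\|z\|_N=\Big(\frac1N\sum_\ell|z_\ell|^2\Big)^{1/2},\qquad \mathrm{sd}(z)=\|z-\bar z\|_N=\min_c\|z-c\|_N.$$
Functions act on tuples entrywise, and $\mathrm{Cov}_N$ is the empirical covariance normalized by $1/N$. The tuples of particle noises are $\xi^j_\bullet$ and $\eta^j_\bullet$. The spread of a measure is $s(\mu)=(\mathrm{Tr}\,\mathrm{Cov}(\mu))^{1/2}$. The norm $\|U\|_{\psi_2}=\inf\{t>0:\mathbb Ee^{|U|^2/t^2}\le2\}$ dominates the $L^2$ norm. The standard normal density is $\varphi$. Probabilities are taken over the signal, the observations, and the particles.

## 2. Mean-Field Coupling and Proof Strategy

### 2.1. The Mean-Field Ensemble

As in [1], we use the synchronous coupling [16]. Put $v^{a,0}_\ell=x^{a,0}_\ell$ and
$$v^{f,j}_\ell=\Psi(v^{a,j-1}_\ell)+\xi^{j-1}_\ell,\qquad o^{f,j}_\ell=h(v^{f,j}_\ell)+\eta^j_\ell,\qquad v^{a,j}_\ell=T^{\tilde\pi^j}_{Y^j}(v^{f,j}_\ell,o^{f,j}_\ell,\omega^j_\ell),$$
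where $\tilde\pi^j$ is the law of $(v^{f,j}_1,o^{f,j}_1)$ given the observations. Given the observations, these particles are i.i.d., and $\tilde\mu^j$ is the law of $v_1^{a,j}$. The corresponding empirical measures are $\tilde\pi^j_N$ and $\tilde\mu^j_N$. We will bound
$$\varepsilon_j:=\|x^{a,j}-v^{a,j}\|_N\ \ge\ W_2(\hat\mu^j_N,\tilde\mu^j_N).$$

### 2.2. Idea of the Proof

The analysis map does not move a particle that predicts the observation exactly. Therefore
$$X^j=T^\mu_{Y^j}(X^j,Y^j,0)\qquad\text{for every }\mu. \tag{2.1}$$
The signal is thus an additional particle of both systems. Comparisons with the signal are familiar from accuracy analyses of the EnKF [17]. Here they control the innovations without any estimate on the true filtering distribution.

Schematically, the error then satisfies $\delta_r\le(\alpha+\rho I_r)(\delta_{r-1}+\Delta_r)$, where $I_r$ is the size of the innovation and $\Delta_r$ is a sampling error. At probability $e^{-u}$, each of $i$ consecutive innovations can have size $\sqrt{u/i}$. Such a run multiplies the squared error by about $(\rho^2u/i)^i$, which accounts for the $i$th term in (1.5).

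For the lower bound, we show that these runs do amplify the error. Changing one observation translates the entire EnKF ensemble. If $\Psi$ is linear and $h=\cos$, the next cross-covariance is an exact sinusoid in this translation, so no linearization is needed.

## 3. Proving Sharp Convergence to the Mean-Field

### 3.1. Statements of the Bounds

The assumptions are given in Subsections 3.2 and 3.4. Assumptions 3.6 and 3.7 follow from those of [1, Theorem 3.1].

**Theorem 3.1.** *Suppose Assumptions 3.6 and 3.7 hold. There are constants $C_j=C(j,L,\beta,\beta')$ such that, for all $N\ge1$ and $u\ge1$, with probability at least $1-e^{-u}$,*
$$W_2(\hat\mu^j_N,\tilde\mu^j_N)\le\varepsilon_j\le C_j\,\Phi_j(u,N)\qquad\text{for all }j\ge1.$$

**Theorem 3.2.** *Suppose Assumptions 3.6, 3.7, and 3.10 hold, and set $\rho=L_\Psi C_{\rm est}$. There are $\rho_0,c,C>0$, depending only on $(\alpha,L,\beta,\beta')$, such that if $\rho\le\rho_0$, then for all $j\ge1$ and $1\le u\le cN$,*
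$$\mathbb P\big(\varepsilon_j>C\,G_j(u,N,C\rho^2)\big)\le e^{-u}+je^{-2N}.$$
*If Assumption 3.11 also holds, the term $je^{-2N}$ can be omitted.*

The lower bounds use the scalar model
$$\Psi(x)=\lambda x,\qquad h(x)=\cos x,\qquad X^0,\xi^j,\eta^j\sim\mathcal N(0,1),\qquad 0<\lambda\le\tfrac1{500}, \tag{3.1}$$
and any analysis map of the form
$$T^\mu_{y^\star}(x,y)=x+w(\mu)\,\mathrm{Cov}_\mu(x,y)\,(y^\star-y),\qquad \frac1{1+s(\mu)^2}\le w(\mu)\le1. \tag{3.2}$$
The EnKF is the case $w=1/(1+\mathrm{Var}_\mu(\cos x))$. For this filter, $\rho$ is a numerical multiple of $\lambda$.

**Theorem 3.3.** *There are universal $c,N_0,u_0>0$ with the following property. Let $N\ge N_0$, $u\ge u_0$, and $j\ge1$. Let $\nu_N$ be the empirical measure of $N$ points that, given the observations, are i.i.d. with law $\tilde\mu^j$. They may be coupled to the filter in any way.*

*(i) For (3.1)–(3.2),*
$$\mathbb P\big(W_1(\hat\mu^j_N,\nu_N)\ge c\,G_j(u,N,c\lambda^2)\big)>e^{-u}.$$

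*(ii) For every $\beta\ge1$, there are a model and a filter on $\mathbb R^2$, depending only on $\beta$ and satisfying Assumptions 3.6 and 3.7 with this $\beta$, such that*
$$\mathbb P\big(W_1(\hat\mu^j_N,\nu_N)\ge c(j,\beta)\,\Phi_j(u,N)\big)>e^{-u},\qquad c(j,\beta)>0.$$

**Corollary 3.4.** *In the setting of Theorem 3.2, with $\rho\le\rho_0$, the following hold after adjusting $c$ and $C$.*

*(i) If $J\ge1$, $k\ge2$, and $N\ge C\log(Jk)$, then with probability at least $1-1/k$,*
$$\max_{j\le J}\varepsilon_j\le C\,(Jk)^{C\rho^2}\,\frac{\log(Jk)}{\sqrt N}.$$
*In particular, $\max_{j\le N^q}\varepsilon_j\to0$ in probability if $q\le c\rho^{-2}$.*

*(ii) Under Assumption 3.11, $\sup_j\|\min\{1,\varepsilon_j\}\|_{L^q}\le C_q/\sqrt N$ for $1\le q\le c\rho^{-2}$. If $|\Psi|\le L$, the same holds for $\varepsilon_j$ itself.*

*Both ranges of $q$ have the right order:*

*(iii) For (3.1)–(3.2) and $q\ge C\lambda^{-2}$, with $C$ universal, as $N\to\infty$,*
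$$\mathbb P\Big(\max_{j\le N^q}W_1(\hat\mu^j_N,\tilde\mu^j_N)\ge1\Big)\to1,\qquad \sqrt N\,\sup_j\big\|\min\{1,W_1(\hat\mu^j_N,\tilde\mu^j_N)\}\big\|_{L^q}\to\infty.$$

**Remark 3.5.** The constant $L$ dominates the square root of the trace of each noise covariance, so dimension can still enter through $L$. Theorem 3.2 requires weak feedback. We do not determine the largest admissible $\rho_0$ or the exact constant in the exponent $C\rho^2$.

### 3.2. Controlling One Filtering Step

Fix $L\ge1$.

**Assumption 3.6 (Dynamics).** The variables $X^0,\xi^j,\eta^j$ are independent, with $\psi_2$ norms at most $L$. The maps $\Psi$ and $h$ have Lipschitz constants $L_\Psi,L_h\le L$.

**Assumption 3.7 (Filter).** We have $\|\omega\|_{\psi_2}\le L$. There are $\beta\ge1$, $\beta'\ge0$, $C_{\rm est}\le L$, and an $L$-Lipschitz map $g$ into a separable Hilbert space such that, for all $y^\star$ and all $\mu,\nu$ with finite second moments:

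- (a) $T^\mu_{y^\star}$ is Lipschitz in $(x,y,\omega)$ with constant $L(1+s(\mu))^{\beta-1}$.
- (b) For all $(x,y,\omega)$,
$$|(T^\mu_{y^\star}-T^\nu_{y^\star})(x,y,\omega)|\le C_{\rm est}(1+s(\mu)+s(\nu))^{\beta'}(|y-y^\star|+|\omega|)\,\|\mathrm{Cov}(g_\sharp\mu)-\mathrm{Cov}(g_\sharp\nu)\|.$$
- (c) $T^\mu_{y^\star}(x,y^\star,0)=x$ for all $x$.

After enlarging constants, Assumptions 3.8 and 3.16 of [1] imply these conditions with $\beta=1+2e_{\rm L}$ and $\beta'=2\max\{e_{{\rm est},1},e_{{\rm est},2}\}$. Condition (c) is their transport sensitivity inequality at $y=y^\star$, $\omega=0$.

By (a), the map $(x,\eta,\omega)\mapsto T^\mu_{y^\star}(x,h(x)+\eta,\omega)$ has Lipschitz constant $2L^2(1+s(\mu))^{\beta-1}$ for the sum of the three norms. Let $S^\mu_{y^\star}$ be this map followed by $\Psi$. Choose any functions $a\le A$ such that
$$|S^\mu_{y^\star}(x,\eta,\omega)-S^\mu_{y^\star}(x',\eta',\omega')|\le a(\mu)|x-x'|+A(\mu)(|\eta-\eta'|+|\omega-\omega'|). \tag{3.3}$$
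The *default choice* $a=A=2L^3(1+s(\mu))^{\beta-1}$ is always available.

We measure the noise by $\zeta_0=|X^0|$, $\zeta_{0,\ell}=|x^{a,0}_\ell|$, and
$$\zeta_j=|\xi^{j-1}|+|\eta^j|,\qquad \zeta_{j,\ell}=|\xi_\ell^{j-1}|+|\eta_\ell^j|+|\omega^j_\ell|\qquad(j\ge1).$$
Put $\hat\zeta_j=\|\zeta_{j,\bullet}\|_N$ and $Z_j=\zeta_j+\hat\zeta_j$. With $\hat p^j=\Psi(x^{a,j})$ and $\tilde p^j=\Psi(v^{a,j})$, define
$$\delta_j=\|\hat p^j-\tilde p^j\|_N,\quad \sigma_j=\mathrm{sd}(\hat p^j),\quad \hat d_j=\|\hat p^j-\Psi(X^j)\|_N,\quad \tilde d_j=\|\tilde p^j-\Psi(X^j)\|_N.$$
Initially, $\delta_0=0$, $\sigma_0\le L\hat\zeta_0$, and $\hat d_0,\tilde d_0\le LZ_0$. Finally, set
$$I_j=\tilde d_{j-1}+Z_j,\qquad m_j=1+s(\hat\pi^j)+s(\tilde\pi^j),\qquad \Delta_j=\|\mathrm{Cov}(g_\sharp\tilde\pi^j_N)-\mathrm{Cov}(g_\sharp\tilde\pi^j)\|.$$

**Lemma 3.8.** *With $C=C(L)$, for every $j\ge1$,*
$$s(\hat\pi^j)\le2L(\sigma_{j-1}+\hat\zeta_j),\qquad \sigma_j\le a(\hat\pi^j)\sigma_{j-1}+A(\hat\pi^j)\hat\zeta_j, \tag{3.4}$$
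$$\hat d_j\le a(\hat\pi^j)\hat d_{j-1}+A(\hat\pi^j)Z_j,\qquad \tilde d_j\le a(\tilde\pi^j)\tilde d_{j-1}+A(\tilde\pi^j)Z_j, \tag{3.5}$$
$$\delta_j\le a(\hat\pi^j)\delta_{j-1}+C\rho\,m_j^{\beta+\beta'}I_j(\delta_{j-1}+\Delta_j), \tag{3.6}$$
$$\varepsilon_j\le Cm_j^{\beta+\beta'}\min\big\{(1+I_j)(\delta_{j-1}+\Delta_j),\ \hat d_{j-1}+I_j\big\}. \tag{3.7}$$

*Proof.* We have $\hat p^j_\ell=S^{\hat\pi^j}_{Y^j}(\hat p_\ell^{j-1}+\xi^{j-1}_\ell,\eta^j_\ell,\omega^j_\ell)$, and likewise with tildes. Let $p$ be the mean of $\hat p^{j-1}$. Comparing the forecast pairs with $(p,h(p))$, and $\hat p^j$ with $S^{\hat\pi^j}_{Y^j}(p,0,0)$, gives (3.4).

By (2.1), $\Psi(X^j)=S^\mu_{Y^j}(\Psi(X^{j-1})+\xi^{j-1},\eta^j,0)$ for every $\mu$. Taking $\mu=\hat\pi^j$ and $\mu=\tilde\pi^j$ gives (3.5). The same comparison, made before applying $\Psi$, bounds $\|x^{a,j}-X^j\|_N$ and $\|v^{a,j}-X^j\|_N$. Adding these bounds gives the second estimate in (3.7).

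Next we show that
$$\|\mathrm{Cov}(g_\sharp\hat\pi^j)-\mathrm{Cov}(g_\sharp\tilde\pi^j)\|\le\Delta_j+6L^3m_j\delta_{j-1}. \tag{3.8}$$
Both operators are positive with norm at most $L^2m_j^2$, so we may assume $\Delta_j\le L^2m_j^2$. Write $\mathrm{Cov}(g_\sharp\hat\pi^j)=UU^*$ and $\mathrm{Cov}(g_\sharp\tilde\pi_N^j)=VV^*$, where the columns of $U$ and $V$ are the centered values of $g$ divided by $\sqrt N$. Then $\|U\|+\|V\|\le3Lm_j$ and $\|U-V\|\le2L^2\delta_{j-1}$. This proves (3.8).

As in [1], split $x^{a,j}-v^{a,j}$ by first changing the arguments of $T^{\hat\pi^j}_{Y^j}$ and then changing the measure. The first change contributes at most $2L^2m_j^{\beta-1}\delta_{j-1}$ to $\varepsilon_j$, and at most $a(\hat\pi^j)\delta_{j-1}$ to $\delta_j$. For the second, note that $\big\||o^{f,j}-Y^j|+|\omega^j_\bullet|\big\|_N\le LI_j$. By (b) and (3.8), it contributes at most $CC_{\rm est}m_j^{\beta'+1}I_j(\delta_{j-1}+\Delta_j)$ to $\varepsilon_j$, and at most $L_\Psi$ times this amount to $\delta_j$. ∎

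### 3.3. Bounding the Noise and the Mean-Field Ensemble

The variables $\zeta_j$ and $\zeta_{j,\ell}$ are independent, with $\psi_2$ norms at most $3L$. Hence the $Z_j$ are independent. Jensen's and Markov's inequalities give
$$\|Z_j\|_{\psi_2}\le6L,\qquad \mathbb P(\hat\zeta_j>3Lt)\le2^Ne^{-Nt^2}. \tag{3.9}$$

**Lemma 3.9.** *There are $M_j=M(j,L,\beta)$ and $C=C(L)$ such that $s(\tilde\pi^j)\le M_j$ for every observation path, and*
$$\mathbb P\big(\Delta_j>CM_j^2(1+i)^2\sqrt{u/N}\big)\le e^{-u-i-3}\qquad(1\le u\le N,\ i\ge0).$$

*Proof.* Condition on the observations. Define a noiseless trajectory by $p^\circ_0=\Psi(0)$ and $p^\circ_j=S^{\tilde\pi^j}_{Y^j}(p^\circ_{j-1},0,0)$. Put $\tilde\sigma_j=\|\tilde p_1^j-p_j^\circ\|_{\psi_2}$, so that $\tilde\sigma_0\le L^2$. The comparisons used for (3.4) give
$$\begin{aligned}s(\tilde\pi^j)&\le\big\|(v_1^{f,j},o_1^{f,j})-(p^\circ_{j-1},h(p^\circ_{j-1}))\big\|_{\psi_2}\le2L(\tilde\sigma_{j-1}+3L),\\ \tilde\sigma_j&\le a(\tilde\pi^j)\tilde\sigma_{j-1}+3LA(\tilde\pi^j).\end{aligned} \tag{3.10}$$
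With the default choice in (3.3), induction bounds $2L(\tilde\sigma_{j-1}+3L)$ by a constant $M_j$. In particular, the mean-field recursion is well defined. After centering, $g(v_1^{f,j},o_1^{f,j})$ has $\psi_2$ norm at most $2LM_j$. Apply Lemma A.1 and average over the observations. ∎

### 3.4. Bounding the Ensemble Spread over Long Times

**Assumption 3.10 (Contraction for a frozen measure).** There is $\alpha\in(0,1)$ such that (3.3) holds with $a(\mu)=\alpha$ and $A(\mu)=L$ whenever $s(\mu)\le R:=48L^3/(1-\alpha)$.

This holds with $\alpha=1/2$ if $2L^2(1+R)^{\beta-1}L_\Psi\le1/2$. Since $\rho\le LL_\Psi$, Theorem 3.2 applies under Assumptions 3.6 and 3.7 as soon as $L_\Psi\le c(L,\beta,\beta')$.

**Assumption 3.11 (No blow-up).** Almost surely, for every $j\ge1$,
$$\sigma_j\le\max\{1,\hat\zeta_j/(6L)\}^3\,(\alpha\sigma_{j-1}+6L^2).$$

This holds if $|\Psi|\le L$. By (3.4), it also holds if Assumption 3.10 is valid without the restriction $s(\mu)\le R$. Subsection 4.1 verifies it for the EnKF with small $L_\Psi$. Example A.3 shows that some such condition is needed on an infinite horizon.

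Define the excess spread $E_r=\mathbf 1\{s(\hat\pi^r)>R\}\log(1+s(\hat\pi^r))$. For $\tau>0$, let
$$\mathcal B_j=\Big\{\sum_{r=j-i}^jE_r\le\tau(i+1)\ \text{ for all }0\le i<j\Big\}.$$

**Proposition 3.12.** *Under Assumptions 3.6, 3.7, and 3.10, Lemma 3.9 holds with $M_j=R$, and $\mathbb P(\mathcal B_j^c)\le je^{-2N}$. If Assumption 3.11 also holds, then $\sup_j\mathbb P(\mathcal B_j^c)\le Ce^{-cN}/\tau$ for $N\ge C$, where $c$ and $C$ depend only on $\alpha$ and $L$.*

*Proof.* Put $\Sigma=12L^2/(1-\alpha)$. Then $2L(\Sigma+6L)\le R$, and
$$\alpha\sigma+6L^2\le e^{-c_0}\max\{\sigma,\Sigma\},\qquad c_0:=\log\frac2{1+\alpha}>0. \tag{3.11}$$
Induction in (3.10) gives $\tilde\sigma_j\le\Sigma$, so we may take $M_j=R$. Likewise, if $\hat\zeta_r\le6L$ for $0\le r\le j$, then (3.4) gives $\sigma_r\le\Sigma$ and $E_r=0$ up to time $j$. By (3.9), this condition fails with probability at most $(j+1)e^{-3N}\le je^{-2N}$.

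Now suppose Assumption 3.11 holds. Set $b_r=3\log^+(\hat\zeta_r/(6L))$, $V_r=\log^+(\sigma_r/\Sigma)$, and $V_{-1}=0$. From (3.11) and $\sigma_0\le L\hat\zeta_0$, we obtain the Lindley-type recursion $V_r\le(V_{r-1}+b_r-c_0)^+$ for $r\ge0$. Therefore
$$V_{r-1}+b_r\le U_r:=\max_{0\le i\le r}(b_{r-i}+\dots+b_r-c_0i).$$
By (3.4), $s(\hat\pi^r)\le Re^{U_r}$. Hence $E_r\le f(U_r)$, where $f(t)=\mathbf 1\{t>0\}(t+\log(1+R))$.

The $b_r$ are independent, and (3.9) gives $\mathbb P(b_r>t)\le e^{-2N(1+t)}$ for $t\ge0$. Each $f(U_r)$ is nondecreasing in the $b$'s. For an upper bound, we may therefore replace them by a nonnegative i.i.d. sequence indexed by $\mathbb Z$ with exactly this tail, and take the maximum in $U_r$ over all $i\ge0$. The resulting sequence $U_r^*$ is stationary.

The new variables satisfy $\mathbb Ee^{Nb_r}\le2$. Thus, for $N\ge C$ and $t\ge0$,
$$\mathbb P(U_r^*>t)\le e^{-2N(1+t)}+\sum_{i\ge1}2^{i+1}e^{-N(c_0i+t)}\le Ce^{-cN-Nt}.$$
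It follows that $\mathbb Ef(U_r^*)\le Ce^{-cN}$. The maximal ergodic inequality states that a nonnegative stationary sequence $(F_r)_{r\in\mathbb Z}$ satisfies
$$\mathbb P\Big(\sup_{i\ge0}\frac1{i+1}\sum_{r=j-i}^jF_r>\tau\Big)\le\frac{\mathbb EF_0}{\tau}.$$
Apply it to $F_r=f(U_r^*)$. ∎

### 3.5. Proofs of the Upper Bounds

*Proof of Theorem 3.1.* Here $\lesssim$ hides constants depending on $(j,L,\beta,\beta')$. Put $\theta=(1+u/N)^{1/2}$. Apply (3.9) and Lemma 3.9 with failure probability $e^{-u-j-3}$ for each estimate at time $j$. With probability at least $1-e^{-u}$, for all $j$,
$$Z_j\lesssim\sqrt u,\qquad \hat\zeta_j\lesssim\theta,\qquad\text{and, if }u\le N,\quad \Delta_j\lesssim\sqrt{u/N}.$$
Work on this event, with the default choice in (3.3).

Induction in (3.4) gives $\sigma_j\lesssim\theta^{\beta^j}$ and $1+s(\hat\pi^j)\lesssim\theta^{\beta^{j-1}}$. Thus $A(\hat\pi^j)\lesssim\theta^{\beta^j-\beta^{j-1}}$, while $A(\tilde\pi^j)\lesssim1$. The exponents telescope in (3.5), so
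$$\hat d_j\lesssim\sqrt u\,\theta^{\beta^j-1},\qquad \tilde d_j\lesssim\sqrt u,\qquad I_j\lesssim\sqrt u.$$
Comparing both ensembles with the signal through (2.1) yields
$$\varepsilon_j\le A(\hat\pi^j)(\hat d_{j-1}+Z_j)+A(\tilde\pi^j)I_j\lesssim\sqrt u\,\theta^{\beta^j-1}. \tag{3.12}$$

If $u\ge N$, the minimum in (1.4) equals $1$, and we are done. If $u\le N$, then $m_j\lesssim1$. Since $\delta_{j-1}\le L\varepsilon_{j-1}$, inequality (3.7) gives
$$\varepsilon_j\lesssim\sqrt u\,\big(\varepsilon_{j-1}+\sqrt{u/N}\big),\qquad\varepsilon_0=0.$$
Hence $\varepsilon_j\lesssim u^{(j+1)/2}/\sqrt N$. Combine this with (3.12). ∎

*Proof of Theorem 3.2.* Constants now depend only on $(\alpha,L,\beta,\beta')$. In (3.3), take $a=\alpha$ and $A=L$ when $s(\mu)\le R$, and the default choice otherwise. We have $s(\tilde\pi^r)\le R$, and $E_r\ge1$ whenever $E_r\ne0$. Hence there is $C_1$ with
$$a(\hat\pi^r)\le\alpha e^{C_1E_r},\qquad A(\hat\pi^r)\le Le^{C_1E_r},\qquad m_r^{\beta+\beta'}\le C_1e^{C_1E_r}.$$
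Set $\vartheta=\alpha^{1/4}$, and choose $\tau$ so that $e^{C_1\tau}=1/\vartheta$. On $\mathcal B_j$,
$$\prod_{r=j-i}^je^{C_1E_r}\le\vartheta^{-i-1}\quad(0\le i<j),\qquad m_j^{\beta+\beta'}\le C. \tag{3.13}$$

*Step I: Controlling all windows that end at $j$.* Put $Z_r=0$ for $r<0$. Independence and (3.9) give
$$\mathbb P\Big(\sum_{r=j-i}^jZ_r^2>36L^2(u+2i+4)\Big)\le2^{i+1}e^{-u-2i-4}\le e^{-u-i-3}.$$
Combine this with Lemma 3.9, where $M_j=R$. With probability at least $1-e^{-u}/2$,
$$\sum_{r=j-i}^jZ_r^2\le C(u+i)\quad(i\ge0),\qquad \Delta_{j-i}\le C(1+i)^2\sqrt{u/N}\quad(0\le i<j). \tag{3.14}$$
By Proposition 3.12, the intersection of this event with $\mathcal B_j$ has the required probability in both cases of the theorem, provided $c$ is small. We work on this intersection.

By (3.5), $I_r\le C\sum_{l\ge0}\alpha^lZ_{r-l}$. Cauchy–Schwarz and (3.14) then give
$$\sum_{r=j-i}^jI_r^2\le C\sum_{l\ge0}\alpha^l(u+i+l)\le C(u+i),\qquad 0\le i<j. \tag{3.15}$$

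*Step II: Saturation.* By (3.5), (3.13), and (3.14),
$$\hat d_{j-1}\le L\sum_{i=1}^j\alpha^{i-1}\vartheta^{-i-1}Z_{j-i}\le C\sqrt u.$$
Also $I_j\le C\sqrt u$, so (3.7) gives
$$\varepsilon_j\le C\sqrt u\,\min\{1,\delta_{j-1}+\Delta_j\}. \tag{3.16}$$

*Step III: Closing the recursion.* Inequality (3.6) implies $\delta_r\le Q_r(\delta_{r-1}+\Delta_r)$ with $Q_r=e^{C_1E_r}(\alpha+C\rho I_r)$. Hence
$$\delta_{j-1}+\Delta_j\le\sum_{i=0}^{j-1}\Delta_{j-i}\prod_{r=j-i}^{j-1}Q_r. \tag{3.17}$$
For $i\ge1$, the arithmetic–geometric mean inequality, (3.13), and (3.15) yield
$$\prod_{r=j-i}^{j-1}Q_r\le\vartheta^{-i-1}\big(\alpha+C_2\rho+C_2\rho\sqrt{u/i}\big)^i.$$
Take $\rho_0=(\vartheta^3-\alpha)/C_2$. For $z\ge0$, the number $\vartheta^3+z$ is a convex combination of $\vartheta^2$ and $z/(1-\vartheta)$, so it is at most their maximum. With $\sqrt\gamma=C_2\rho/(\vartheta^2(1-\vartheta))$ and $i!\le i^i$, we obtain
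$$\prod_{r=j-i}^{j-1}Q_r\le\vartheta^{i-1}\max\{1,(\gamma u/i)^{i/2}\}\le\vartheta^{i-1}\Big(\sum_{l=0}^{j-1}\frac{(\gamma u)^l}{l!}\Big)^{1/2}.$$
The final bound also holds for $i=0$. Insert it and (3.14) into (3.17). Since $\sum_i(1+i)^2\vartheta^i<\infty$, the theorem follows from (3.16). ∎

*Proof of Corollary 3.4 (i) and (ii).* We have $G_j(u,N,\gamma)\le ue^{\gamma u/2}/\sqrt N$. For (i), take $u=\log(2Jk)$ and a union bound over $j\le J$, noting that $J^2e^{-2N}\le1/(2k)$.

For (ii), let $n=\lfloor cN\rfloor$, with $c$ from Theorem 3.2, and let $F(u)=Cue^{C\rho^2u}$. Applying that theorem at $u=1,\dots,n$ gives
$$\mathbb E\big(\sqrt N\min\{1,\varepsilon_j\}\big)^q\le\sum_{u=1}^nF(u)^qe^{-(u-1)}+N^{q/2}e^{-n}.$$
The right side is bounded in $N$ when $Cq\rho^2\le1/2$. If $|\Psi|\le L$, then (3.4) and (3.7) give $\varepsilon_j\le C(1+Z_j)^{\beta+\beta'+1}$. By Cauchy–Schwarz, the same estimate then holds without truncation, with last term $C_qN^{q/2}e^{-n/2}$. ∎

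### 3.6. Proofs of the Lower Bounds

Consider (3.1)–(3.2). A centered Gaussian variable is uncorrelated with its cosine. By induction, the mean-field gain vanishes, and $\tilde\mu^j$ is a centered Gaussian law with variance at most $2$.

Let $K_t=w(\hat\pi^t)\mathrm{Cov}_N(x^{f,t},y^{f,t})$ be the empirical gain. Since $|K_t|\le\mathrm{sd}(x^{f,t})\,\mathrm{sd}(y^{f,t})$ and $\mathrm{sd}(y^{f,t})\le1+\|\eta^t_\bullet\|_N$,
$$\mathrm{sd}(x^{a,t})\le\big(\lambda\,\mathrm{sd}(x^{a,t-1})+\|\xi_\bullet^{t-1}\|_N\big)\big(1+(1+\|\eta^t_\bullet\|_N)^2\big). \tag{3.18}$$
The two factors are independent, and the second has mean at most $5$. Induction gives $\mathbb E\,\mathrm{sd}(x^{a,t})\le10$. Thus the event $\mathcal S_t=\{\mathrm{sd}(x^{a,t})\le30\}$ has probability at least $2/3$. Moreover, (3.18) shows that $\mathcal S_{t-1}$ implies $\mathcal S_t$ when $\|\xi_\bullet^{t-1}\|_N,\|\eta^t_\bullet\|_N\le2$.

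Let $\mathcal G_t$ be generated by $X^{0:t}$, $Y^{1:t-1}$, and the particle inputs used through step $t$. Put $\mathcal F_t=\mathcal G_t\vee\sigma(Y^t)$, with $\mathcal F_0=\mathcal G_0$. Both $K_t$ and $\mathcal S_t$ are $\mathcal G_t$-measurable, because $Y^t$ only translates the analysis ensemble.

**Proposition 3.13.** *There are universal $c,c_2,N_0>0$ such that the following holds. Let $N\ge N_0$, $u\ge40$, $r\ge0$, and let $i$ be an integer with $0\le i\le z:=c_2\lambda^2u$. Then, on $\mathcal S_r$,*
$$\mathbb P\Big(|\bar x^{a,r+i+1}|^2\ge c\,u\min\Big\{1,\frac uN\Big(\frac zi\Big)^i\Big\}\ \Big|\ \mathcal F_r\Big)\ge2e^{-u/2},$$
*where $(z/i)^i=1$ for $i=0$.*

*Proof.* Call a tuple $\xi$ *good* if $\|\xi\|_N\le2$ and $|\mathrm{Cov}_N(\xi,e^{\mathrm i\xi})|\ge1/2$. A standard normal $Z$ satisfies $|\mathbb EZe^{\mathrm iZ}|=e^{-1/2}>1/2$. Hence $\xi^t_\bullet$ is good with probability tending to $1$ as $N\to\infty$.

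Suppose $\mathcal S_t$ holds and $\xi^t_\bullet$ is good. Up to translation, $x^{f,t+1}=\xi^t_\bullet+p$ with $\|p\|_N\le30\lambda\le0.06$. Translation does not affect $|\mathrm{Cov}_N(x,e^{\mathrm ix})|$, and adding $p$ changes it by at most $3\|p\|_N$. Therefore
$$\tfrac14\le|\mathrm{Cov}_N(x^{f,t+1},e^{\mathrm ix^{f,t+1}})|\le\mathrm{sd}(x^{f,t+1})\le3. \tag{3.19}$$
If also $\|\eta_\bullet^{t+1}\|_N\le2$, then $\mathcal S_{t+1}$ holds and $w(\hat\pi^{t+1})\ge1/19$.

Set $c_1=1/1520$, $c_2=c_1^2/20$, and $B_0=\sqrt{u/40}\ge1$. If $i\ge1$, set $B=\sqrt{u/(20i)}$. Then $(c_1\lambda B)^2=z/i\ge1$, and in particular $B\ge1$.

*Step I: Creating an error.* Condition on $\mathcal F_r$ and on a good $\xi^r_\bullet$; the latter occurs with probability at least $1/2$. Let $Z$ be the component of $\eta^{r+1}_\bullet\in\mathbb R^N$ along the Euclidean unit vector in the direction $x^{f,r+1}-\bar x^{f,r+1}$. Let $\eta^\perp$ be the orthogonal part, which is independent of $Z$. Then
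$$\mathrm{Cov}_N(x^{f,r+1},y^{f,r+1})=\mathrm{Cov}_N(x^{f,r+1},\cos x^{f,r+1})+\mathrm{sd}(x^{f,r+1})\,Z/\sqrt N.$$
Put $b=\min\{B_0,\sqrt N/2\}\ge1$. Require that $Z$ have the sign of the first term (positive if that term vanishes), that $b\le|Z|\le2b$, and that $|\eta^\perp|^2\le3N$. This has probability at least $\frac23b\varphi(2b)$ and implies $\|\eta_\bullet^{r+1}\|_N\le2$. Thus, with probability at least $\frac18e^{-2B_0^2}$ given $\mathcal F_r$, the event $\mathcal S_{r+1}$ holds and
$$|K_{r+1}|\ge c_1\min\{1,B_0/\sqrt N\}. \tag{3.20}$$

*Step II: Amplifying the error.* Condition on $\mathcal G_t$ and suppose $\mathcal S_t$ holds. Write
$$x^{f,t+1}=\chi+\lambda K_tY^t,\qquad \chi=\lambda(x^{f,t}-K_ty^{f,t})+\xi^t_\bullet.$$
Given $\chi$, the variable $D_0=\mathrm{Cov}_N(\chi,\eta^{t+1}_\bullet)$ is centered Gaussian with variance $\mathrm{sd}(\chi)^2/N$. So, by (3.19), for $N\ge N_0$ the following hold together with probability at least $1/2$:
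$$\xi^t_\bullet\text{ is good},\qquad \|\eta_\bullet^{t+1}\|_N\le2,\qquad |D_0|\le1/8.$$
These conditions do not involve $Y^t$. When they hold, (3.19) gives
$$\mathrm{Cov}_N(x^{f,t+1},y^{f,t+1})=D\cos(\lambda K_tY^t+\phi)+D_0,\qquad D\ge1/4,$$
where $De^{\mathrm i\phi}=\mathrm{Cov}_N(\chi,e^{\mathrm i\chi})$. By Lemma A.2, for at least half of the values $Y^t\in[-B,B]$,
$$|K_{t+1}|\ge c_1\min\{1,\lambda B|K_t|\}. \tag{3.21}$$
Given $\mathcal G_t$ and the new particle noises, $Y^t\sim\mathcal N(\cos X^t,1)$. Its density on $[-B,B]$ is at least $\varphi(2B)$. Hence (3.21) and $\mathcal S_{t+1}$ hold with conditional probability at least $\frac12B\varphi(2B)\ge e^{-4B^2}$.

Apply this for $t=r+1,\dots,r+i$. Since $c_1\lambda B\ge1$, induction from (3.20) gives
$$|K_{r+i+1}|\ge c_1\min\{1,(z/i)^{i/2}B_0/\sqrt N\}.$$

*Step III: Moving the mean.* Let $t=r+i+1$. Given $\mathcal G_t$, the mean $\bar x^{a,t}$ is affine in $Y^t$ with slope $K_t$. Thus $|\bar x^{a,t}|\ge|K_t|B_0/2$ for at least half of the values $Y^t\in[-B_0,B_0]$. This has conditional probability at least $e^{-4B_0^2}$.

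The three steps succeed together with probability at least $\frac18e^{-0.35u}\ge2e^{-u/2}$. ∎

*Proof of Theorem 3.3.* Let $\bar v$ be the mean of $\nu_N$. We use $W_1(\hat\mu^j_N,\nu_N)\ge|\bar x^{a,j}-\bar v|$.

*(i)* Choose $i\in\{0,\dots,j-1\}$ to maximize $(z/i)^i$. The maximum is at least $1$, so $i\le z$. Since $l!\ge(l/e)^l$,
$$\sum_{l=0}^{j-1}\frac{(z/(2e))^l}{l!}\le\sum_{l=0}^{j-1}2^{-l}(z/l)^l\le2(z/i)^i.$$
Apply Proposition 3.13 with $r=j-1-i$, and recall that $\mathbb P(\mathcal S_r)\ge2/3$. With probability at least $e^{-u/2}$, we get $|\bar x^{a,j}|\ge2cG_j(u,N,c\lambda^2)$ for a universal $c>0$.

On the other hand, $\mathbb P(|\bar v|>2\sqrt{u/N})\le2e^{-u}$, and $G_j\ge\sqrt{u/N}\min\{\sqrt N,\sqrt u\}$. For large $N_0$ and $u_0$, the event in (i) therefore has probability at least $e^{-u/2}-2e^{-u}>e^{-u}$.

*(ii)* Run two independent scalar systems side by side, with each analysis map using its own marginal of $\mu$.

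The first system is (3.1)–(3.2) with $\lambda=1/500$ and $w=1/(1+s(\mu)^2)$. Its gain is a bounded Lipschitz function of $\mathrm{Cov}(\mu)$, so Assumption 3.7 holds with $\beta=1$. Keeping only the last term of the sum in (1.5), part (i) proves the claim when $\beta=1$. It also proves the claim when $u\le MN$, for any fixed $M=M(j,\beta)$.

The second system has $\Psi=h=\mathrm{id}$, $\xi^j=\eta^j=0$, $X^0\sim\mathcal N(0,1)$, and
$$T^\mu_{y^\star}(x,y)=x+(1+\mathrm{Var}_\mu(x))^{(\beta-1)/2}(y-y^\star). \tag{3.22}$$
This map, and hence the product, satisfies Assumption 3.7 with the given $\beta$ and $g=\mathrm{id}$. Here $Y^j=X^0$, and each step dilates the ensemble about $X^0$. Thus
$$x^{a,j}-X^0=\hat\Gamma_j(x^{a,0}-X^0),\qquad \tilde\mu^j=\mathcal N\big((1-\Gamma_j)X^0,\Gamma_j^2\big),$$
where $\Gamma_j>0$ depends only on $j$ and $\beta$. Since $\mathrm{sd}(x^{a,t})\ge\mathrm{sd}(x^{a,t-1})^\beta$, we have $\hat\Gamma_j\ge\mathrm{sd}(x^{a,0})^{\beta^j-1}$.

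Put $b=\sqrt u/4\ge1$. The events $\{X^0\ge b\}$, $\{\bar x^{a,0}\le0\}$, and $\{N\,\mathrm{sd}(x^{a,0})^2\ge b^2\}$ are independent. Their intersection has probability at least $\varphi(2b)^2\ge e^{-u/2}$. On it,
$$X^0-\bar x^{a,j}\ge\hat\Gamma_jX^0,\qquad \hat\Gamma_j\ge\big(u/(16N)\big)^{(\beta^j-1)/2}.$$
After discarding an event of probability at most $e^{-2u}$, we also have $X^0-\bar v\le\Gamma_j(X^0+2\sqrt u)\le9\Gamma_jX^0$. If $\beta>1$ and $u\ge MN$ with $M$ large, then $\hat\Gamma_j\ge18\Gamma_j$. Hence $|\bar x^{a,j}-\bar v|\ge\hat\Gamma_j\sqrt u/8\ge c(j,\beta)\Phi_j(u,N)$, with probability greater than $e^{-u}$. ∎

*Proof of Corollary 3.4 (iii).* In Proposition 3.13, take $i=\lceil\log N\rceil$ and choose $u$ so that $z=e\cdot i$. Then $(z/i)^i\ge N$ and $e^{-u/2}\ge N^{-q_0}$, where $q_0=e/(c_2\lambda^2)$. For large $N$, it follows that
$$\mathbb P(|\bar x^{a,r+i+1}|\ge2\mid\mathcal F_r)\ge2N^{-q_0}\quad\text{on }\mathcal S_r. \tag{3.23}$$
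Also $\mathbb P(|\bar v^{a,j}|>1)\le2e^{-N/4}$. Hence $\sup_j\mathbb P(W_1(\hat\mu^j_N,\tilde\mu^j_N)\ge1)\ge N^{-q_0}$ for large $N$. This proves the second assertion for $q\ge3q_0$.

For the first, split $\{1,\dots,\lfloor N^q\rfloor\}$ into blocks of length $i+1$. By (3.18) and Gaussian concentration, both $\mathcal S_t$ and $|\bar v^{a,t}|\le1$ hold for all $t\le N^q$, outside an event of probability $CN^qe^{-cN}$. By (3.23), the probability that every full block starts on $\mathcal S_r$ and ends with $|\bar x^{a}|<2$ is at most $(1-N^{-q_0})^{\lfloor N^q/(i+1)\rfloor}$. Both bounds tend to zero. ∎

## 4. Applications to Filtering Algorithms

### 4.1. Sharp Long-Time Convergence of the EnKF

Let $\Lambda\succeq\lambda_{\min}I$ with $\lambda_{\min}>0$. The EnKF studied in [1] uses $T^\mu_{y^\star}(x,y)=x+K(\mu)(y^\star-y)$, where
$$K(\mu)=\mathrm{Cov}_\mu(x,y)\big(\mathrm{Cov}_\mu(h(x))+\Lambda\big)^{-1}.$$

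**Theorem 4.1.** *Under Assumption 3.6, Theorem 3.1 holds for the EnKF with $\beta=3$. Moreover, there are $c,C>0$, depending only on $L$ and $\lambda_{\min}$, such that if $L_\Psi\le c$ and $1\le u\le cN$, then*
$$\sup_{j\ge1}\mathbb P\big(\varepsilon_j>C\,G_j(u,N,CL_\Psi^2)\big)\le e^{-u}.$$

By Theorem 3.3 (i), only the constants in this last bound can be improved.

*Proof.* As in [1, Lemma 4.1], the bound $\|K(\mu)\|\le s(\mu)^2/\lambda_{\min}$ and the resolvent identity give Assumption 3.7 after enlarging $L$. Here $\beta=3$, $\beta'=2$, and $g(x,y)=(x,y,h(x))$. For small $L_\Psi$, Assumption 3.10 holds with $\alpha=1/2$. It remains to check Assumption 3.11.

Let $\mathbf X,\mathbf H,\mathbf E$ have as columns the centered values of $x^{f,j}$, $h(x^{f,j})$, $\eta^j_\bullet$, divided by $\sqrt N$. The corresponding operator for $x^{a,j}$ is
$$\mathbf X(I-\mathbf M^*\mathbf M),\qquad \mathbf M=(\mathbf H\mathbf H^*+\Lambda)^{-1/2}(\mathbf H+\mathbf E).$$
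We have $\|\mathbf M\|\le t:=1+\hat\zeta_j/\sqrt{\lambda_{\min}}$, so $\|I-\mathbf M^*\mathbf M\|\le t^2$. Taking Hilbert–Schmidt norms gives $\sigma_j\le L_\Psi t^2(\sigma_{j-1}+\hat\zeta_j)$. Assumption 3.11 follows when $L_\Psi(1+6L/\sqrt{\lambda_{\min}})^2\le1/2$. ∎

The contraction can also come from the observations, with no restriction on the size of $L_\Psi$. The next result uses inflation and a squeezing condition, in the spirit of the accuracy results [17, 18].

**Proposition 4.2.** *Suppose Assumption 3.6 holds with $h(x)=Hx$ and $HH^*=I$. Suppose that for some $\alpha_0<1$,*
$$|\Psi(x+z)-\Psi(x)|\le\alpha_0|z|\qquad\text{for all }x\text{ and all }z\in\ker H.$$
*Let $\Lambda\succeq0$ be bounded, write $P=\mathrm{Cov}_\mu(x)$, and use the inflated gain*
$$K=(P+\varsigma I)H^*(HPH^*+\varsigma I+\Lambda)^{-1}.$$
*For all sufficiently large $\varsigma$, Theorem 3.2 applies with $\rho=L_\Psi(1+\|\Lambda\|)/\varsigma$. The term $je^{-2N}$ can be omitted if $H=I$ or if $\Psi$ is bounded.*

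*Proof.* Let $\varsigma\ge1$. Enlarge $L$ so that $L\ge2L_\Psi+2+\|\Lambda\|$, and so that $|\Psi|\le L$ if $\Psi$ is bounded. We have
$$K-H^*=\big((I-H^*H)PH^*-H^*\Lambda\big)(HPH^*+\varsigma I+\Lambda)^{-1}.$$
Hence $\|K-H^*\|\le(s(\mu)^2+\|\Lambda\|)/\varsigma$. The resolvent identity gives Assumption 3.7 with $\beta=3$, $\beta'=2$, $g(x,y)=x$, and $C_{\rm est}=(1+\|\Lambda\|)/\varsigma$.

Since $I-H^*H$ is the orthogonal projection onto $\ker H$, the left side of (3.3) is at most
$$\big(\alpha_0+L_\Psi\|K-H^*\|\big)|x-x'|+L_\Psi\|K\|\,|\eta-\eta'|.$$
For large $\varsigma$, Assumption 3.10 therefore holds with $\alpha=(1+\alpha_0)/2$, and $\rho\le\rho_0$. If $H=I$, then $\|K-I\|\le\|\Lambda\|/\varsigma$ for every $\mu$. In both of the last cases, Assumption 3.11 holds by the comments that follow it. ∎

### 4.2. Convergence of the EnSMF

On $\mathbb R^n$, the EnSMF of [1, 2] maps $(x,y)$ to the vector $x'$ defined recursively by
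$$x'_l=x_l-\theta_l^\top\big(f_l(x_{1:l-1},y)-f_l(x'_{1:l-1},y^\star)\big),\qquad \theta_l=\mathrm{Cov}_{\hat\sigma}(f_l)^{-1}\mathrm{Cov}(f_l,x_l).$$
Covariances are taken under $\mu$, and $\mathrm{Cov}_{\hat\sigma}$ raises all eigenvalues below $\hat\sigma>0$ to $\hat\sigma$. Suppose the finite feature vectors $f_l$ are Lipschitz, and continuously differentiable in $x$. Then [1, Lemma 4.7 and its proof] verifies the filter assumption of that paper with $e_{\rm L}=n$. This gives Assumption 3.7 with $\beta=2n+1$.

**Corollary 4.3.** *Under Assumption 3.6, Theorem 3.1 holds for the EnSMF with $\beta=2n+1$. For small $L_\Psi$, so does Theorem 3.2, and the term $je^{-2N}$ can be omitted if $|\Psi|\le L$. The constants also depend on $n$, $\hat\sigma$, and the features.*

For $n=1$, $f_1(y)=y$, and $\hat\sigma=1$, the EnSMF has the form (3.2) with $w=1/\max\{1,\mathrm{Var}_\mu(y)\}$. The lower bound of Theorem 3.3 (i) therefore applies to it as well.

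## Appendix A. Auxiliary Results

We use the Hilbert-space Bernstein inequality of Pinelis and Sakhanenko [19]. Suppose $V_1,\dots,V_N$ are i.i.d. and centered in a separable Hilbert space, with $\mathbb E|V_1|^n\le n!\,b^n/2$ for all integers $n\ge2$. Then
$$\mathbb P\Big(\Big|\sum_\ell V_\ell\Big|\ge r\Big)\le2\exp\Big(-\frac{r^2}{2Nb^2+2br}\Big).$$

**Lemma A.1.** *Let $U_1,\dots,U_N$ be i.i.d. and centered, with $\|U_1\|_{\psi_2}\le K$. There is a universal $C$ such that, for $1\le u\le N$ and $i\ge0$,*
$$\mathbb P\big(\|\mathrm{Cov}_N(U)-\mathrm{Cov}(U_1)\|>CK^2(1+i)^2\sqrt{u/N}\big)\le e^{-u-i-3}.$$

*Proof.* Put $V_\ell=U_\ell\otimes U_\ell-\mathrm{Cov}(U_1)$. The error is at most $\|\bar V\|_{\rm HS}+|\bar U|^2$. Since $\mathbb E|U_1|^{2n}\le2\,n!\,K^{2n}$, Bernstein's inequality applies to $V_\ell$ in the Hilbert–Schmidt norm with $b=4K^2$, and to $U_\ell$ with $b=2K$.

Let $t=u+i+5$ and $\epsilon=\sqrt{t/N}+t/N$. With probability at least $1-4e^{-t}$, the error is at most $CK^2(\epsilon+\epsilon^2)$. Finally, $\epsilon\le C(1+i)\sqrt{u/N}$ because $1\le u\le N$. ∎

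**Lemma A.2.** *Let $|b|\le1/2$. On at least half of any interval of length $l>0$,*
$$|\cos t+b|\ge\epsilon:=\min\{1,l\}/20.$$

*Proof.* Where $|\cos t+b|<\epsilon$, we have $|\sin t|\ge1/2$. By monotonicity, this set meets each $[n\pi,(n+1)\pi]$ in an interval of length at most $4\epsilon$. An interval of length $l$ meets at most $l/\pi+2\le\frac52\max\{1,l\}$ such pieces. The exceptional set therefore has measure at most $l/2$. ∎

**Example A.3 (Blow-up without Assumption 3.11).** Use the map (3.22) with $\beta>1$, $h=\mathrm{id}$, $\eta^j=0$, $\Psi(x)=\lambda x$, and standard Gaussian $X^0$ and $\xi^j$. For small $\lambda>0$, Assumptions 3.6, 3.7, and 3.10 hold and $\rho\le\rho_0$.

Fix $N\ge2$. The spread $s_j=\mathrm{sd}(x^{f,j})$ satisfies $s_{j+1}\ge\lambda s_j^\beta-\|\xi^j_\bullet\|_N$. Choose $M\ge2$ with $\lambda M^{\beta-1}\ge3$. Whatever the past, the fresh Gaussian noise gives $s_j\ge M$ with probability at least some $p(N,M)>0$. Independently, with probability at least $2/3$, we have $\|\xi_\bullet^{j+i}\|_N\le2^iM$ for all $i\ge0$. Together, these events imply $s_{j+i}\ge2^iM$ for all $i$.

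By Lévy's zero–one law, $s_j\to\infty$ almost surely. We have $\mathrm{sd}(x^{a,j})\ge s_j$, while the mean-field spreads stay bounded by Proposition 3.12. Hence $W_2(\hat\mu_N^j,\tilde\mu_N^j)\to\infty$ in probability as $j\to\infty$.

## References

1. F. J. N. Jorgensen, R. Baptista, F. Hoffmann, and Y. Marzouk, *Quantitative Wasserstein propagation of chaos for transport ensemble filters*, arXiv:2606.25346 (2026).
2. A. Spantini, R. Baptista, and Y. Marzouk, *Coupling techniques for nonlinear ensemble filtering*, SIAM Rev. 64 (2022), 921–953.
3. F. Le Gland, V. Monbet, and V.-D. Tran, *Large sample asymptotics for the ensemble Kalman filter*, The Oxford Handbook of Nonlinear Filtering (2011), 598–631.
4. J. Mandel, L. Cobb, and J. D. Beezley, *On the convergence of the ensemble Kalman filter*, Appl. Math. 56 (2011), 533–541.
5. E. Calvello, P. Monmarché, A. M. Stuart, and U. Vaes, *Accuracy of the ensemble Kalman filter in the near-linear setting*, SIAM J. Numer. Anal. 64 (2026), 391–429.
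6. E. Kwiatkowski and J. Mandel, *Convergence of the square root ensemble Kalman filter in the large ensemble limit*, SIAM/ASA J. Uncertain. Quantif. 3 (2015), 1–17.
7. O. Al-Ghattas, J. Bao, and D. Sanz-Alonso, *Ensemble Kalman filters with resampling*, arXiv:2308.08751 (2023).
8. P. Del Moral and J. Tugaut, *On the stability and the uniform propagation of chaos properties of ensemble Kalman–Bucy filters*, Ann. Appl. Probab. 28 (2018), 790–850.
9. P. Del Moral and E. Horton, *A theoretical analysis of one-dimensional discrete generation ensemble Kalman particle filters*, arXiv:2107.01855 (2021).
10. P. Del Moral, B. Nasri, and B. Rémillard, *Fluctuations and long-time stability of multivariate ensemble Kalman filters*, arXiv:2601.17392 (2026).
11. X. Cheng, D. Sanz-Alonso, and N. Waniorek, *Time-uniform accuracy of ensemble Kalman filters with localization*, arXiv:2609.23927 (2026).
12. H. Kesten, *Random difference equations and renewal theory for products of random matrices*, Acta Math. 131 (1973), 207–248.
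13. C. M. Goldie, *Implicit renewal theory and tails of solutions of random equations*, Ann. Appl. Probab. 1 (1991), 126–166.
14. L. Hodgkinson and M. W. Mahoney, *Multiplicative noise and heavy tails in stochastic optimization*, arXiv:2006.06293 (2020).
15. A. N. Bishop, P. Del Moral, K. Kamatani, and B. Rémillard, *On one-dimensional Riccati diffusions*, arXiv:1711.10065 (2017).
16. A.-S. Sznitman, *Topics in propagation of chaos*, Lecture Notes in Math. 1464 (1991), 165–251.
17. D. T. B. Kelly, K. J. H. Law, and A. M. Stuart, *Well-posedness and accuracy of the ensemble Kalman filter in discrete and continuous time*, Nonlinearity 27 (2014), 2579–2603.
18. D. Sanz-Alonso and N. Waniorek, *Long-time accuracy of ensemble Kalman filters for chaotic dynamical systems and machine-learned dynamical systems*, SIAM J. Appl. Dyn. Syst. 24 (2025), 2246–2286.
19. I. F. Pinelis and A. I. Sakhanenko, *Remarks on inequalities for large deviation probabilities*, Theory Probab. Appl. 30 (1986), 143–148.
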